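# A short proof of the optimal colorful fractional Helly theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that an $\alpha$-fraction of the colorful $(d+1)$-tuples from $d+1$ finite families of convex sets in $\mathbb R^d$ intersect. Bulavka, Goodarzi and Tancer proved that some point then lies in at least a $(1-(1-\alpha)^{1/(d+1)})$-fraction of one of the families. We derive this from Helly's theorem in half a page. Each intersecting tuple receives an explicit product of linear polynomials, these products have a triangular evaluation matrix, and the bound follows by counting monomials. The same polynomials give the extensions to $d$-collapsible complexes and to several sets of one color.

## 1 Introduction

The aim of this note is a short and elementary proof of the optimal colorful fractional Helly theorem of Bulavka, Goodarzi and Tancer [BGT21]. We begin with the results that lead to it. A family of sets, possibly with repetitions, is *intersecting* if its members have a common point.

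**Theorem 1** (Helly [Hel23]). *Every finite non-intersecting family of convex sets in $\mathbb R^d$ has a non-intersecting subfamily with at most $d+1$ members.*

Katchalski and Liu [KL79] proved a fractional version: if an $\alpha$-fraction of the $(d+1)$-tuples intersect, then some point lies in a $\beta(\alpha,d)$-fraction of the sets. Eckhoff [Eck85] and Kalai [Kal84] found the best value, $\beta=1-(1-\alpha)^{1/(d+1)}$.

Lovász (see [Bár82]) proved a colorful version. It concerns $d+1$ families and their *colorful tuples*, which consist of one member of each family. If all colorful tuples intersect, then one of the families is intersecting.

Bárány, Fodor, Montejano, Oliveros and Pór [BFMOP14] combined the two versions. Kim [Kim17] improved their bound and conjectured that the Eckhoff–Kalai value is still the right one. This was confirmed in [BGT21].

**Theorem 2** (The optimal colorful fractional Helly theorem). *Let $\alpha\in(0,1]$, and for $i\in[d+1]=\{1,\dots,d+1\}$ let $\mathcal F_i$ be a family of $n_i\ge1$ convex sets in $\mathbb R^d$. If at least $\alpha n_1\cdots n_{d+1}$ colorful tuples intersect, then some $\mathcal F_i$ has an intersecting subfamily with at least $(1-(1-\alpha)^{1/(d+1)})n_i$ members.*

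Copies of $\mathbb R^d$ together with hyperplanes in general position show that the constant cannot be increased.

We know of three earlier proofs. The original one uses a colored exterior algebra. McGinnis [McG26] proves a topological generalization using multigraded generic initial ideals. The simplest, and the closest to ours, is due to Chakraborti, Cho, Kim and Kim [CCKK24]. They pass to the nerve and collapse it by Wegner's theorem, with the collapses in a normal form. They translate the collapses into a weak saturation process, bound the weak saturation number by a rank using a lemma of [BBMR12], and obtain this rank from linear forms in general position.

Our proof of Theorem 2 needs no nerves, collapses, saturation processes or general position. It is still a dimension count, but from the opposite side. In [CCKK24], vectors attached to the non-intersecting tuples are shown, step by step, to span a space. We write down one polynomial for each *intersecting* tuple and read off their independence. This also handles several sets of one color, which [CCKK24] does not treat.

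The ingredients have precedents. Applying Helly's theorem at an extremal point of an intersection is the standard route to the colorful and fractional theorems. Alon and Kalai [AK85] used triangular independence, in the form of the skew two families theorem, for the uncolored problem. Polynomials with roots at numerical labels were used for two families theorems by Blokhuis [Blo90] (see also [MS15]), and polynomials on a grid were used for line percolation in [BBLN18].

### 1.1 $d$-collapsible complexes

Let $\mathsf K$ be a finite simplicial complex. An *elementary $d$-collapse* takes a face $L$ with $|L|\le d$ that lies in only one maximal face $M$, and deletes all faces containing $L$. The complex is *$d$-collapsible* if a sequence of such steps deletes all its faces. Wegner [Weg75] showed that the intersecting subfamilies of a finite family of convex sets in $\mathbb R^d$ form such a complex. So the next theorem generalizes Theorem 2, although we prove both directly.

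Throughout, the vertex set is divided into color classes, $N=N_1\sqcup\dots\sqcup N_c$, with $|N_i|=n_i\ge1$. A face is *colorful* if it has exactly one vertex of each color.

**Theorem 3** ([BGT21]). *Let $c=d+1$ and $\alpha\in(0,1]$. If a $d$-collapsible complex has at least $\alpha n_1\cdots n_{d+1}$ colorful faces, then some $N_i$ contains a face with at least $(1-(1-\alpha)^{1/(d+1)})n_i$ vertices.*

### 1.2 Kim's exact bound and its generalization

Both theorems come from an exact bound, conjectured by Kim for convex sets and proved in [BGT21].

**Proposition 4.** *Let $0\le r_i\le n_i$ be integers for $i\in[d+1]$. The number*
$$n_1\cdots n_{d+1}-(n_1-r_1)\cdots(n_{d+1}-r_{d+1})$$
*is an upper bound for*

*(a) the number of intersecting colorful tuples from the families in Theorem 2, if for each $i$ no point lies in more than $r_i$ members of $\mathcal F_i$;*

*(b) the number of colorful faces of a $d$-collapsible complex with $d+1$ colors, if for each $i$ no face has more than $r_i$ vertices in $N_i$.*

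*Proof of Theorems 2 and 3 modulo Proposition 4.* Let $r_i$ be the largest size of an intersecting subfamily of $\mathcal F_i$, or of a face inside $N_i$. If the conclusion fails, then $n_i-r_i>(1-\alpha)^{1/(d+1)}n_i$ for all $i$. Hence $\prod_i(n_i-r_i)>(1-\alpha)\prod_i n_i$, and the bound in Proposition 4 is less than $\alpha\prod_i n_i$, a contradiction. ∎

The most general bound in [BGT21] allows any number of colors and several vertices of each. For a vector $\mathbf k=(k_1,\dots,k_c)$ of non-negative integers, let $\binom N{\mathbf k}$ consist of the sets with exactly $k_i$ elements in each $N_i$. Let $f_{\mathbf k}(\mathsf K)$ be the number of these sets that are faces of $\mathsf K$.

**Theorem 5** ([BGT21, Theorem 10]). *Let $\mathsf K$ be $d$-collapsible. Suppose that for each $i\in[c]$ no face has more than $r_i\le n_i$ vertices in $N_i$. Let $R\subseteq N$ have $r_i$ elements in each $N_i$. Then*
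$$f_{\mathbf k}(\mathsf K)\le\Big|\Big\{S\in\tbinom N{\mathbf k}:\ |S\setminus R|\le d\Big\}\Big|.$$

We prove Proposition 4 and Theorem 5 in Section 2. Section 3 gives the corresponding density statement. Section 4, on which nothing else depends, treats $d$-Leray complexes.

## 2 Polynomials

We use the triangular criterion: if functions $P_1,\dots,P_m$ and points $z_1,\dots,z_m$ satisfy $P_a(z_a)\ne0$ and $P_a(z_b)=0$ for $b>a$, then the functions are linearly independent on $\{z_1,\dots,z_m\}$.

**Convex sets.** The following argument completes the proof of Theorem 2.

*Proof of Proposition 4(a).* Label all the sets by distinct real numbers. Write $F_v$ for the set with label $v$, and $N_i$ for the set of labels used in $\mathcal F_i$. Let $Z$ be the set of all $s\in N_1\times\dots\times N_{d+1}$ for which $C_s=\bigcap_jF_{s_j}$ is nonempty. We may assume that the sets are compact: choose a point in each nonempty $C_s$, and shrink every $F_v$ to the convex hull of the chosen points it contains. For $s\in Z$, let $p_s$ be the point of $C_s$ nearest to the origin.

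Fix $s\in Z$. The open ball $\{y:\|y\|<\|p_s\|\}$ misses $C_s$. By Helly's theorem, applied to the ball and the $d+1$ sets, there is a color $i$ such that the ball already misses $\bigcap_{j\ne i}F_{s_j}$. Thus $p_s$ is also the unique point of $\bigcap_{j\ne i}F_{s_j}$ nearest to the origin. Define
$$P_s(x_1,\dots,x_{d+1})=\prod_{j\ne i}\ \prod_{v\in N_j\setminus\{s_j\}}(x_j-v)\ \cdot\prod_{\substack{v\in N_i\setminus\{s_i\}\\ p_s\in F_v}}(x_i-v).$$

Clearly $P_s(s)\ne0$. Let $t\in Z$ satisfy $t\ne s$ and $\|p_t\|\le\|p_s\|$. If $t_j\ne s_j$ for some $j\ne i$, then the first product vanishes at $t$. Otherwise $p_t\in\bigcap_{j\ne i}F_{s_j}$, which forces $p_t=p_s$. Then $p_s\in F_{t_i}$ and $t_i\ne s_i$, so the second product vanishes at $t$. Ordering $Z$ by non-increasing $\|p_s\|$, we see from the triangular criterion that the polynomials $P_s$ are linearly independent.

The degree of $P_s$ is less than $n_j$ in every $x_j$, and less than $r_i$ in $x_i$. So $|Z|$ is at most the number of monomials $x_1^{a_1}\cdots x_{d+1}^{a_{d+1}}$ with $a_j<n_j$ for all $j$ and $a_j<r_j$ for some $j$. This number is $\prod_j n_j-\prod_j(n_j-r_j)$. ∎

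**Collapsible complexes.** Let $\mathsf K$ be a complex in which no face has more than $r_i\le n_i$ vertices in $N_i$, and regard its vertices as distinct real numbers. Given $\mathbf k$, put $k=k_1+\dots+k_c$. Assign a color $\gamma(j)$ to each position $j\in[k]$, using color $i$ exactly $k_i$ times. Let
$$\Omega=N_{\gamma(1)}\times\dots\times N_{\gamma(k)},\qquad Z=\{s\in\Omega:\{s_1,\dots,s_k\}\in\mathsf K\}.$$
Tuples in $Z$ may have repeated entries. In a monomial $x^a=x_1^{a_1}\cdots x_k^{a_k}$, call the exponent $a_j$ *high* if $a_j\ge r_{\gamma(j)}$. Call the monomial *admissible* if $a_j<n_{\gamma(j)}$ for all $j$ and at most $d$ exponents are high.

**Lemma 6.** *If $\mathsf K$ is $d$-collapsible, then the admissible monomials span the space of real functions on $Z$. In particular, there are at least $|Z|$ of them.*

*Proof.* Fix a collapsing sequence. Order the tuples of $Z$ by the time at which their faces are deleted, breaking ties arbitrarily. For $s\in Z$, let $L\subseteq\{s_1,\dots,s_k\}\subseteq M$ be the two faces of the step that deletes its face. Choose a set $J$ of at most $d$ positions with $L=\{s_j:j\in J\}$. Put $A_j=N_{\gamma(j)}$ for $j\in J$ and $A_j=M\cap N_{\gamma(j)}$ for $j\notin J$, and define
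$$P_s(x)=\prod_{j=1}^k\ \prod_{v\in A_j\setminus\{s_j\}}(x_j-v).$$
Since $s_j\in A_j$, the degree in $x_j$ is $|A_j|-1$. As $|A_j|\le r_{\gamma(j)}$ for $j\notin J$, all monomials of $P_s$ are admissible. Also $P_s(s)\ne0$.

Suppose that $t\in Z$ does not precede $s$ and that $P_s(t)\ne0$. Then $t_j=s_j$ for $j\in J$, so the face of $t$ contains $L$. This face is still present at the start of the step in question, so it lies in $M$. Hence $t_j\in A_j$ for every $j$, and $P_s(t)\ne0$ forces $t=s$. By the triangular criterion, the $|Z|$ polynomials $P_s$ form a basis of the functions on $Z$. ∎

*Proof of Proposition 4(b).* Apply Lemma 6 with $c=d+1$ and $\mathbf k=(1,\dots,1)$. Then $|Z|$ is the number of colorful faces, and there are $\prod_i n_i-\prod_i(n_i-r_i)$ admissible monomials. ∎

To pass from tuples to sets we antisymmetrize. This is all that remains of the exterior algebra of [Kal84, BGT21], and only Theorem 5 needs it.

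*Proof of Theorem 5.* Let $G$ be the group of color-preserving permutations of the positions. It preserves $Z$. For a polynomial $Q$, put
$$\operatorname{Alt}Q(x)=\sum_{\pi\in G}\operatorname{sgn}(\pi)\,Q(x_{\pi(1)},\dots,x_{\pi(k)}).$$
For each face $S\in\binom N{\mathbf k}$, fix a tuple $s\in Z$ listing its vertices. By Lemma 6, some combination $Q_S$ of admissible monomials equals $1$ at $s$ and $0$ elsewhere on $Z$. Then $\operatorname{Alt}Q_S$ equals $1$ at $s$ and $0$ at the tuples fixed for the other faces. So these $f_{\mathbf k}(\mathsf K)$ polynomials are linearly independent.

Now $\operatorname{Alt}x^a=0$ if two positions of the same color have equal exponents, and permuting the exponents by an element of $G$ changes $\operatorname{Alt}x^a$ at most by a sign. Hence $f_{\mathbf k}(\mathsf K)$ is at most the number of ways to choose, for each $i$, a set of $k_i$ exponents from $\{0,\dots,n_i-1\}$, with at most $d$ high exponents in total. Identifying $\{0,\dots,n_i-1\}$ with $N_i$ so that the high exponents correspond to $N_i\setminus R$ gives the stated bound. ∎

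## 3 The $\mathbf k$-colorful fractional Helly theorem

Keep the notation of Section 2, and let $U_1,\dots,U_k$ be independent and uniform in $[0,1]$. For $\boldsymbol\beta\in[0,1]^c$, let $\alpha_{\mathbf k}(d,\boldsymbol\beta)$ be the probability that $U_j>\beta_{\gamma(j)}$ for at most $d$ positions $j$. Explicitly,
$$\alpha_{\mathbf k}(d,\boldsymbol\beta)=\sum_{\substack{0\le \ell_i\le k_i\\ \ell_1+\dots+\ell_c\le d}}\ \prod_{i=1}^c\binom{k_i}{\ell_i}(1-\beta_i)^{\ell_i}\beta_i^{k_i-\ell_i}.$$

**Theorem 7** ([BGT21, Theorem 12]). *Let $k\ge d+1$, let $k_i\le n_i$ for all $i$, and let $\boldsymbol\beta\in(0,1]^c$. If $\mathsf K$ is $d$-collapsible and $f_{\mathbf k}(\mathsf K)\ge\alpha_{\mathbf k}(d,\boldsymbol\beta)\big|\binom N{\mathbf k}\big|$, then some $N_i$ contains a face with at least $\beta_in_i$ vertices.*

The original proof replaces each vertex by many copies, shows that this preserves $d$-collapsibility, and passes to a limit. Lemma 6 allows repeated entries, so these steps are unnecessary. The two couplings below are adapted from [BGT21].

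*Proof.* Let $r_i$ be the largest size of a face inside $N_i$, and suppose that $\rho_i=r_i/n_i<\beta_i$ for all $i$. Choose $s\in\Omega$ uniformly, and extend $\{s_1,\dots,s_k\}$ uniformly at random to a set $S\in\binom N{\mathbf k}$. By symmetry $S$ is uniform, and $S\in\mathsf K$ implies $s\in Z$. Hence Lemma 6 gives
$$\frac{f_{\mathbf k}(\mathsf K)}{\big|\binom N{\mathbf k}\big|}\le\frac{|Z|}{|\Omega|}\le\frac{\#\{\text{admissible monomials}\}}{|\Omega|}=\alpha_{\mathbf k}(d,\boldsymbol\rho).$$
The equality holds because a uniformly random exponent in $\{0,\dots,n_i-1\}$ is high with probability $1-\rho_i$.

The event defining $\alpha_{\mathbf k}(d,\boldsymbol\rho)$ is contained in the one defining $\alpha_{\mathbf k}(d,\boldsymbol\beta)$. With positive probability $\rho_{\gamma(j)}<U_j<\beta_{\gamma(j)}$ for all $j$, and then only the second event occurs, since $k>d$. So $\alpha_{\mathbf k}(d,\boldsymbol\rho)<\alpha_{\mathbf k}(d,\boldsymbol\beta)$, a contradiction. ∎

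## 4 The topological version

A complex is *$d$-Leray* if the reduced rational homology of every induced subcomplex vanishes in dimensions $d$ and higher. It was conjectured in [BGT21] that Theorem 3 holds for these complexes. McGinnis [McG26] proved this, along with tight bounds for all $f_{\mathbf k}$, which we do not recover. We show that Lemma 6 offers a short route to the conjecture.

Like McGinnis, we use the Castelnuovo–Mumford regularity of a Stanley–Reisner ring, but we need no initial ideals. We quote two facts.

- **(H)** If $\Delta$ is $d$-Leray, then the ring $\mathbb R[\Delta]=\mathbb R[y_u]/(\prod_{u\in\sigma}y_u:\sigma\notin\Delta)$ has regularity at most $d$. This follows from Hochster's formula [Hoc77].
- **(T)** Let $A$ be a standard graded algebra over an infinite field, and let $\Theta$ be a set of linear forms such that $A/(\Theta)$ is a finite-dimensional vector space. Then $A/(\Theta)$ vanishes in all degrees above the regularity of $A$. This is Trung's bound on the reduction number [Tru87], applied to a system of parameters in the span of $\Theta$.

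**Proposition 8.** *Lemma 6 holds for $d$-Leray complexes. Hence so do Proposition 4(b) and Theorems 3, 5 and 7.*

*Proof.* Let $\Delta$ have the vertices $(j,v)$ with $j\in[k]$ and $v\in N_{\gamma(j)}$, where a set is a face if its projection to $N$ is a face of $\mathsf K$. Keeping one vertex in each fiber of the projection deformation retracts any induced subcomplex of $\Delta$ onto a copy of an induced subcomplex of $\mathsf K$. So $\Delta$ is $d$-Leray (compare [AKMM02]). In $A=\mathbb R[\Delta]$, put
$$\theta_{j,a}=\sum_{v\in N_{\gamma(j)}}v^a\,y_{j,v}\quad(0\le a<n_{\gamma(j)}),\qquad\Theta=\{\theta_{j,a}:a<r_{\gamma(j)}\}.$$

Consider a complex point $y$ whose support is a face of $\Delta$. For each $j$, at most $r_{\gamma(j)}$ of its coordinates $y_{j,v}$ are nonzero. If all forms in $\Theta$ vanish at $y$, then $y=0$ by Vandermonde's determinant. By the Nullstellensatz, $A/(\Theta)$ is finite-dimensional. By (H) and (T), every element of degree $d+1$ lies in $(\Theta)$.

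Grade $A$ by $\mathbb Z^k$, giving $y_{j,v}$ the $j$th unit vector as its degree. The part of degree $(1,\dots,1)$ has the basis $\{\prod_jy_{j,s_j}:s\in Z\}$. We identify it with the functions on $Z$, so that $\prod_j\theta_{j,a_j}$ becomes $x^a$. These products span it because, by Vandermonde again, the forms $\theta_{j,a}$ with a fixed $j$ have the same span as the $y_{j,v}$.

Suppose that $a$ has high exponents on a set $J$ of $d+1$ positions. Then $\prod_{j\in J}\theta_{j,a_j}$ lies in the $\mathbb Z^k$-graded ideal $(\Theta)$. It is therefore a linear combination of products $\prod_{j\in J}\theta_{j,b_j}$, each having some $b_j$ that is not high. Multiplying by the remaining factors expresses $x^a$, as a function on $Z$, through monomials with fewer high exponents. By induction, the admissible monomials span.

The other statements used $d$-collapsibility only through Lemma 6. ∎

## References

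[AK85] N. Alon and G. Kalai. A simple proof of the upper bound theorem. *European J. Combin.* 6 (1985).

[AKMM02] N. Alon, G. Kalai, J. Matoušek and R. Meshulam. Transversal numbers for hypergraphs arising in geometry. *Adv. Appl. Math.* 29 (2002).

[Bár82] I. Bárány. A generalization of Carathéodory's theorem. *Discrete Math.* 40 (1982).

[BBLN18] P. Balister, B. Bollobás, J. Lee and B. Narayanan. Line percolation. *Random Structures Algorithms* 52 (2018). arXiv:1403.6851.

[BBMR12] J. Balogh, B. Bollobás, R. Morris and O. Riordan. Linear algebra and bootstrap percolation. *J. Combin. Theory Ser. A* 119 (2012).

[BFMOP14] I. Bárány, F. Fodor, L. Montejano, D. Oliveros and A. Pór. Colourful and fractional $(p,q)$-theorems. *Discrete Comput. Geom.* 51 (2014).

[BGT21] D. Bulavka, A. Goodarzi and M. Tancer. Optimal bounds for the colorful fractional Helly theorem. *SoCG 2021*, LIPIcs 189, 19:1–19:14. Numbering as in arXiv:2010.15765.

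[Blo90] A. Blokhuis. Solution of an extremal problem for sets using resultants of polynomials. *Combinatorica* 10 (1990).

[CCKK24] D. Chakraborti, M. Cho, J. Kim and M. Kim. Colorful fractional Helly theorem via weak saturation. arXiv:2408.15093.

[Eck85] J. Eckhoff. An upper-bound theorem for families of convex sets. *Geom. Dedicata* 19 (1985).

[Hel23] E. Helly. Über Mengen konvexer Körper mit gemeinschaftlichen Punkten. *Jahresber. Deutsch. Math.-Verein.* 32 (1923).

[Hoc77] M. Hochster. Cohen–Macaulay rings, combinatorics, and simplicial complexes. In *Ring Theory II*, Dekker, 1977.

[Kal84] G. Kalai. Intersection patterns of convex sets. *Israel J. Math.* 48 (1984).

[Kim17] M. Kim. A note on the colorful fractional Helly theorem. *Discrete Math.* 340 (2017).

[KL79] M. Katchalski and A. Liu. A problem of geometry in $\mathbb R^n$. *Proc. Amer. Math. Soc.* 75 (1979).

[McG26] D. McGinnis. Multi-graded generic initial ideals, regularity, and the optimal colorful fractional Helly theorem for $d$-Leray complexes. arXiv:2608.25891.

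[MS15] G. Moshkovitz and A. Shapira. Exact bounds for some hypergraph saturation problems. *J. Combin. Theory Ser. B* 111 (2015). arXiv:1209.3598.

[Tru87] N. V. Trung. Reduction exponent and degree bound for the defining equations of graded rings. *Proc. Amer. Math. Soc.* 101 (1987), 229–236.

[Weg75] G. Wegner. $d$-collapsing and nerves of families of convex sets. *Arch. Math.* 26 (1975).
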